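\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}

\title[An elementary proof of the bipartite case]{The $1$-factorization and Hamilton decomposition conjectures: an elementary proof of the bipartite case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Csaba, K\"uhn, Lo, Osthus and Treglown proved the following results for large graphs $G$ on $n$ vertices which are close to $K_{n/2,n/2}$ and have minimum degree at least $(1/2-o(1))n$.
\begin{itemize}
\item[(i)] [\emph{Decomposition}] If $G$ is regular of even degree, then it can be decomposed into Hamilton cycles.
\item[(ii)] [\emph{Packing}] If $G$ has a $D$-regular spanning subgraph, where $D$ is even and $n/100\le D\le (1/2-\alpha)n$ for some fixed $\alpha>0$, then it has $D/2$ edge-disjoint Hamilton cycles.
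\end{itemize}
These form the bipartite case of their solution of the $1$-factorization conjecture and of two problems of Nash-Williams. We give a short proof of both results which relies only on the theorems of Hall and K\"onig and on a Chernoff--Hoeffding bound. In particular, the robust decomposition lemma is replaced by an explicit graph of bounded degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Hamilton decomposition} of a graph is a partition of its edge set into Hamilton cycles. The subject goes back to Walecki, who constructed such decompositions of $K_n$ for odd $n$ in the nineteenth century. For large regular graphs, the degree which forces a Hamilton decomposition is now known exactly, but the proof is very long. This paper gives an elementary proof for one of the two extremal cases, that of almost bipartite graphs.

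\subsection{Decompositions of dense regular graphs}
Let $G$ be a $D$-regular graph on $n$ vertices. The $1$-factorization conjecture (see Chetwynd and Hilton~\cite{CH}) asserts that $G$ splits into perfect matchings if $n$ is even and $D\ge 2\lceil n/4\rceil-1$. The Hamilton decomposition conjecture, which originates with Nash-Williams~\cite{NW}, asserts that $G$ splits into Hamilton cycles and at most one perfect matching if $D\ge\lfloor n/2\rfloor$. For $D\ge(1/2+o(1))n$, the former was proved by Perkovic and Reed~\cite{PR} and the latter by K\"uhn and Osthus~\cite{Kelly,KellyII}. Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{memoir} then proved both conjectures for all large~$n$.

\subsection{Packings of Hamilton cycles in Dirac graphs}
Nash-Williams also asked how many edge-disjoint Hamilton cycles are forced by minimum degree $n/2$. Following work of Christofides, K\"uhn and Osthus~\cite{CKO} and of K\"uhn, Lapinskas and Osthus~\cite{KLO}, the optimal bound for large $n$ and every minimum degree $\delta\ge n/2$ was obtained in~\cite{memoir}. Recently, Choi, Kang and Kim~\cite{CKK} showed that a large graph of minimum degree at least $n/2$ has $t$ edge-disjoint Hamilton cycles as soon as it has a $2t$-regular spanning subgraph.

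\subsection{Earlier work on the bipartite case}
The argument in~\cite{memoir} treats three kinds of graphs separately: robust expanders, graphs close to two disjoint cliques, and graphs close to $K_{n/2,n/2}$. The last case is the subject of~\cite{II}, where the proof has three main parts:
\begin{itemize}
\item[(1)] the construction of `localized' path systems which cover the exceptional edges \cite[Sections~4 and~5]{II};
\item[(2)] an approximate decomposition result, proved in a separate paper~\cite{III};
\item[(3)] the robust decomposition lemma, which is the core of the proof of Kelly's conjecture~\cite{Kelly}, together with the structures needed to apply it \cite[Sections~6 and~7]{II}.
\end{itemize}
We know of no other proof of this case. The results of~\cite{II} are quoted in~\cite{CKK}, and the related work of Granet~\cite{Granet} on bipartite digraphs also builds on the robust decomposition lemma.

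\subsection{Statement of the results}
As in~\cite{II}, a graph on $n$ vertices is called \emph{$\eps$-bipartite} if its vertex set can be split into two sets $S_1,S_2$ whose sizes differ by at most one and which each span at most $\eps n^2$ edges. We prove both main results of~\cite{II} (Theorems~1.5 and~1.6 there) with unchanged hypotheses.

\begin{thm}\label{thm:dec}
For some $\eps_{\rm ex}>0$ and $n_0\in\mathbb N$, every $\eps_{\rm ex}$-bipartite $D$-regular graph $G$ on $n\ge n_0$ vertices with $D$ even and $D\ge(1/2-\eps_{\rm ex})n$ has a Hamilton decomposition.
\end{thm}

\begin{thm}\label{thm:pack}
Given $\alpha>0$, one can find $\eps_{\rm ex}>0$ and $n_0\in\mathbb N$ with the following property. Let $n\ge n_0$ and let $D$ be an even integer with $n/100\le D\le(1/2-\alpha)n$. If an $\eps_{\rm ex}$-bipartite graph $F$ on $n$ vertices satisfies $\delta(F)\ge(1/2-\eps_{\rm ex})n$ and has a $D$-regular spanning subgraph $G$, then there are $D/2$ edge-disjoint Hamilton cycles in~$F$.
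\end{thm}

We keep the overall plan of~\cite{II}, but replace each of (1)--(3) by a direct argument. This is done in Sections~\ref{sec:systems}, \ref{sec:extend} and~\ref{sec:absorb} respectively, after an overview in Section~\ref{sec:sketch}. No result of \cite{II,III,memoir,Kelly} is used, and neither is $\eps$-regularity. Theorem~\ref{thm:pack} is deduced in Section~\ref{sec:pack} and Theorem~\ref{thm:dec} in Section~\ref{sec:dec}. The other two cases of~\cite{memoir} are not considered here.

\section{Notation and Tools}

\subsection{Notation}
All graphs are simple and undirected. For disjoint vertex sets $A$ and $B$, an \emph{$AB$-edge} has one end in each of them. We write $G[A,B]$ for the bipartite graph on $A\cup B$ formed by the $AB$-edges of $G$, and $e_G(A,B)$ for their number. Also, $e_G(A):=e(G[A])$. The graph $G-H$ arises from $G$ by removing the edges of $H$. A graph \emph{covers} a vertex if it has an edge at that vertex. A \emph{path system} is a graph all of whose components are paths, possibly trivial ones. A \emph{decomposition} always refers to a partition of the edge set.

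Constants in a hierarchy such as $0<1/n\ll a\ll b\ll1$ are fixed starting from the right, each being sufficiently small in terms of those already fixed. By $x=y\pm z$ we mean that $|x-y|\le z$.

\subsection{Matchings}
Part~(i) of the following fact is a standard consequence of Hall's theorem, and part~(ii) is K\"onig's edge-colouring theorem.

\begin{fact}\label{fact}
Let $H$ be a bipartite graph.
\begin{itemize}
\item[{\rm (i)}] If both vertex classes have size $m$ and $\delta(H)\ge m/2$, then $H$ has a perfect matching.
\item[{\rm (ii)}] $H$ has a decomposition into $\Delta(H)$ matchings.
\end{itemize}
\end{fact}

\subsection{Two consequences of the Chernoff--Hoeffding bound}
By~\cite{Hoeffding}, a binomial random variable $X$ with at most $N$ trials satisfies
\begin{equation}\label{eq:chernoff}
\mathbb P(|X-\mathbb EX|\ge a)\le 2e^{-2a^2/N}\qquad\text{for all }a>0.
\end{equation}
Randomness enters our proof only through the next two propositions.

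\begin{prop}\label{prop:sparse}
Let $n$ be sufficiently large and let $0\le p\le1$. Every graph $H$ on at most $n$ vertices has a spanning subgraph $R$ such that $d_R(v)=pd_H(v)\pm n^{2/3}$ for all vertices $v$ and $e_R(S,S')=pe_H(S,S')\pm n^{5/3}$ for all disjoint vertex sets $S,S'$.
\end{prop}

\begin{proof}
Keep each edge independently with probability $p$. By~\eqref{eq:chernoff}, the probability that some requirement fails is at most $2ne^{-2n^{1/3}}+2\cdot3^ne^{-2n^{4/3}}<1$.
\end{proof}

The second proposition is a weak form of Alon's asymptotic bound on linear arboricity~\cite{Alon}. The argument by random partition is well known; compare~\cite{III,FFJ}.

\begin{prop}\label{prop:forests}
Let $0<1/n\ll\eta\ll1$. Suppose that $H$ is a bipartite graph on at most $n$ vertices with $\Delta(H)\le\Delta$. Then there are $\lfloor\Delta/2+\eta n\rfloor$ edge-disjoint path systems in $H$ which together contain all but at most $\eta n^2$ of its edges.
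\end{prop}

\begin{proof}
Let $K:=2\lceil1/\eta\rceil$. Split the vertex classes into sets $A_i$ and $B_i$ ($i\in\mathbb Z_K$) by giving the vertices independent uniformly random indices. By~\eqref{eq:chernoff}, we may assume that every $H[A_i,B_j]$ has maximum degree at most $\mu:=\lfloor\Delta/K+n^{2/3}\rfloor$. After relabelling, we may also assume that $|A_0|\le\eta n$. Use Fact~\ref{fact}(ii) to decompose each $H[A_i,B_j]$ into $\mu$ matchings.

For $h\in\{0,2,\dots,K-2\}$, consider the sequence
\[
B_{h+1},A_1,B_{h+2},A_2,\dots,A_{K-1},B_{h+K}.
\]
For each $c\le\mu$, the union of the $c$th matchings between consecutive sets in this sequence is a path system. Every pair $A_i,B_j$ with $i\ne0$ is consecutive in exactly one sequence. So we obtain $K\mu/2\le\Delta/2+\eta n$ edge-disjoint path systems which contain all edges not meeting $A_0$. Add edgeless path systems if necessary.
\end{proof}

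\section{Overview of the proofs of Theorems~\ref{thm:dec} and~\ref{thm:pack}}\label{sec:sketch}

\subsection{Proof overview for Theorem~\ref{thm:pack}}
We partition the vertices into sets $A$ and $B$ which are almost completely joined, and a small exceptional set. The edges of $G$ outside $G[A,B]$ are then decomposed into $D/2$ small path systems. Each of these must pass through all exceptional vertices and must compensate for the difference between $|A|$ and $|B|$. To find them, we split each exceptional vertex into two, take a proper edge-colouring, and correct the imbalance of the colour classes by switching along alternating paths (Lemma~\ref{lem:systems}).

Next we complete the path systems into Hamilton cycles (Lemma~\ref{lem:approx}). Proposition~\ref{prop:forests} supplies almost all the edges required. We fill the gaps with `fictive' edges, and then remove these one at a time by rotations. The graph of unused edges has linear minimum degree throughout, simply because each cycle has two edges at each vertex. So it suffices to bound the total number of fictive edges, and there is no need to localize the path systems.

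\subsection{Proof overview for Theorem~\ref{thm:dec}}
If $F=G$, the above method leaves a sparse regular bipartite graph, which is a union of perfect matchings. We therefore begin by setting aside one \emph{absorber} for each of these matchings. This is a graph of bounded degree which has a Hamilton decomposition after the matching is added, whatever the matching turns out to be.

An absorber is built around a graph $T$ whose vertices come in pairs (Lemma~\ref{lem:switch}). Each way of ordering the vertices within the pairs yields a decomposition of $T$ into a perfect matching $N$ and some short paths. Given another perfect matching $M$, we can choose the orders so that $M\cup N$ is a single cycle. The key point is that the vertex sets and the ends of the short paths do not depend on these orders. So we can place the paths on a bounded number of Hamilton cycles in advance, and these remain Hamilton cycles when the orders are changed.

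\section{Covering the exceptional edges by balanced path systems}\label{sec:systems}

\subsection{Choosing the partition}
Let $F$ be a graph on $n$ vertices. We call a partition $(A,B,V_0)$ of $V(F)$ an \emph{$(\eta,\zeta)$-partition for $F$} if it has the following properties:
\begin{itemize}
\item[(P1)] $|A|\ge|B|\ge(1/2-\eta)n$, and so $|A|-|B|+|V_0|\le2\eta n$;
\item[(P2)] $e_F(A,B)\ge(1/4-\eta)n^2$, and $F$ has at most $\eta n^2$ other edges;
\item[(P3)] each vertex of $A$ has at most $2\zeta n$ neighbours outside $B$ and at most $2\zeta n$ non-neighbours in $B$, and likewise with $A$ and $B$ interchanged;
\item[(P4)] each vertex of $V_0$ has at least $\zeta n/2$ neighbours in each of $A$ and $B$.
\end{itemize}
Since $|A||B|\le n^2/4$, property (P2) implies that
\begin{equation}\label{eq:dense}
e_F(S,S')\ge|S||S'|-\eta n^2\qquad\text{for all }S\subseteq A\text{ and }S'\subseteq B.
\end{equation}

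\begin{lemma}\label{lem:partition}
Let $0<1/n\ll\eps\ll\eta\ll\zeta\ll1$. Every $\eps$-bipartite graph $F$ on $n$ vertices with $\delta(F)\ge(1/2-\eps)n$ has an $(\eta,\zeta)$-partition.
\end{lemma}

\begin{proof}
Let $S_1,S_2$ witness that $F$ is $\eps$-bipartite. Let $A$ consist of all vertices with fewer than $\zeta n$ neighbours in $S_1$, and $B$ of all those with fewer than $\zeta n$ neighbours in $S_2$. These sets are disjoint by the degree condition. Let $V_0$ consist of the remaining vertices.

The set $S:=(S_1\setminus A)\cup(S_2\setminus B)$ has size at most $4\eps n/\zeta\le\sqrt\eps n$, and every vertex outside $S$ lies in $S_1\cap A$ or in $S_2\cap B$. This gives (P4) as well as $|A|,|B|=(1/2\pm\eta)n$. It also shows that at most $2\eps n^2+\sqrt\eps n^2$ edges are not $AB$-edges. As $e(F)\ge(1/4-\eps)n^2$, we obtain (P2). A vertex of $A$ has at most $\zeta n+|S|$ neighbours outside $B$, and hence at least $(1/2-\eps-\zeta)n-|S|\ge|B|-2\zeta n$ neighbours in $B$. Together with the symmetric statement, this proves (P3). Finally, swap the names of $A$ and $B$ if $|A|<|B|$.
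\end{proof}

\subsection{Constructing the balanced systems}
Let $(A,B,Z)$ be a partition of a vertex set $V$. A \emph{balanced system} for $(A,B,Z)$ is a path system $J$ with vertex set $V$ such that
\begin{itemize}
\item[(BS1)] $d_J(z)=2$ for all $z\in Z$;
\item[(BS2)] $\sum_{v\in A}(2-d_J(v))=\sum_{v\in B}(2-d_J(v))$.
\end{itemize}
This is a variant of the balanced exceptional systems of~\cite{II}. Note that a path system obtained from a balanced system by adding $AB$-edges is again a balanced system.

The next lemma provides all the balanced systems for the approximate decomposition at once. The device of splitting vertices also appears in \cite[Lemma~5.5]{II}. Equalizing the sizes of colour classes along alternating paths is due to McDiarmid~\cite{McD} and de Werra~\cite{dW}; we use the same switches to achieve (BS2).

\begin{lemma}\label{lem:systems}
Let $t\in\mathbb N$. Suppose that $\Gamma$ is a graph and that $(A,B,Z)$ is a partition of $V(\Gamma)$ such that
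\begin{itemize}
\item[{\rm (a)}] $|Z|\le t/5$ and $d_\Gamma(z)=2t$ for all $z\in Z$;
\item[{\rm (b)}] $d_\Gamma(v)\le t/2$ for all $v\in A\cup B$;
\item[{\rm (c)}] $\sum_{v\in A}(2t-d_\Gamma(v))=\sum_{v\in B}(2t-d_\Gamma(v))$.
\end{itemize}
Then $\Gamma$ has a decomposition into $t$ balanced systems for $(A,B,Z)$, each with at most $3\lceil e(\Gamma)/t\rceil$ edges.
\end{lemma}

\begin{proof}
Split each $z\in Z$ into two copies of degree $t$, in such a way that all edges of $\Gamma[Z]$ join first copies. Let $Z^*$ be the set of all $2|Z|$ copies.

We first find a proper edge-colouring of the new graph with $t$ colours. Colour the edges inside $Z^*$ greedily; each of them meets fewer than $2|Z|\le t$ others. Then consider the vertices $z\in Z^*$ in turn. The number $t'$ of uncoloured edges at $z$ equals the number of colours missing at $z$, and $t'\ge t-|Z|\ge4|Z|$. Say that such an edge $zv$ and such a colour are compatible if the colour is also missing at $v$. So far, each $v\in A\cup B$ sees at most $|Z|$ colours, and each colour is seen by at most $2|Z|\le t'/2$ vertices of $A\cup B$. So by Fact~\ref{fact}(i) we can give the uncoloured edges at $z$ distinct compatible colours. Finally, (b) allows us to colour the edges inside $A\cup B$ greedily.

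Let $M_1,\dots,M_t$ be the colour classes. Each of them covers $Z^*$. A \emph{switch} interchanges two colours $i$ and $j$ on a nontrivial component of $M_i\cup M_j$ which is a path. It keeps the colouring proper and changes $e(M_i)$ and $e(M_j)$ by at most one. If $e(M_i)\ge e(M_j)+2$, then some switch decreases $e(M_i)$ and increases $e(M_j)$. So we may assume that $e(M_i)\le\sigma:=\lceil e(\Gamma)/t\rceil$ for all~$i$.

Suppose that $M_i$ covers $a_i$ vertices of $A$ and $b_i$ vertices of $B$, and let $w_i:=(a_i-b_i)/2$. Then $|w_i|\le\sigma$, and $w_i$ is an integer since $a_i+b_i=2e(M_i)-2|Z|$. By~(c), the average of the $w_i$ is the integer $d:=|A|-|B|$. In particular, $|d|\le\sigma$.

If not all the $w_i$ equal $d$, choose $i,j$ with $w_i>d>w_j$. A switch of these two colours transfers the two ends of a path from one matching to the other, and all other vertices remain covered by the same matchings as before. So it preserves $w_i+w_j$ and changes $w_i$ by $-1$, $0$ or $1$. Switching on all path components would turn $w_i$ into $w_j$. Hence some single switch decreases $w_i$ by one and increases $w_j$ by one. Repeat this until $w_i=d$ for all $i$. Each colour takes part in at most $2\sigma$ of these switches, so at the end $e(M_i)\le3\sigma$.

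Let $J_i$ be the spanning subgraph of $\Gamma$ corresponding to $M_i$. It satisfies (BS1), and (BS2) is equivalent to $w_i=d$. Vertices outside $Z$ have degree at most one in $J_i$, and $J_i[Z]$ is a matching by our choice of the splitting. Thus $J_i$ contains no cycle, and so it is a balanced system.
\end{proof}

\section{Extending balanced systems into Hamilton cycles}\label{sec:extend}

In this section, $(A,B,Z)$ is a fixed partition of a set $V$ of $n\ge3$ vertices, and all balanced systems refer to this partition.

\subsection{Extending a single system}
An \emph{extension} of a balanced system $J$ is a cycle with vertex set $V$ which is obtained from $J$ by adding $AB$-edges. These edges are not required to lie in any given graph.

\begin{prop}\label{prop:extension}
Every balanced system has an extension.
\end{prop}

\begin{proof}
Regard a trivial path as having two equal ends. By (BS1), all ends of paths lie in $A\cup B$. By (BS2), there are as many paths with both ends in $A$ as with both ends in $B$. List these two kinds of paths alternately, starting with the former. Then list the remaining paths, each traversed from $A$ to $B$. Join the last vertex of each path to the first vertex of the next, cyclically.
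\end{proof}

A bipartite graph with vertex classes $A$ and $B$ is \emph{$h$-joined} if it has an edge between any $S\subseteq A$ and $S'\subseteq B$ with $|S|,|S'|\ge h$. The following lemma is a bipartite form of a rotation argument of McDiarmid and Yolov~\cite{MY}.

\begin{lemma}\label{lem:rotate}
Let $h\in\mathbb N$ and let $J$ be a balanced system. Suppose that $Q$ is an $h$-joined bipartite graph with vertex classes $A,B$ and $\delta(Q)\ge2h+2e(J)$.
\begin{itemize}
\item[{\rm (i)}] If $C$ is an extension of $J$ and $e$ is an edge of $C-J$, then $(C-e)\cup Q$ contains an extension of $J$ with at most three edges outside $C-e$.
\item[{\rm (ii)}] $J\cup Q$ contains an extension of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that $e\notin E(Q)$, as otherwise $C$ itself will do. Write $C-e=v_1\dots v_n$ with $v_1\in A$ and $v_n\in B$. Call a vertex \emph{free} if $J$ does not cover it. Both edges of $C$ at a free vertex are $AB$-edges outside $J$. Let $I$ and $I'$ be the sets of indices of the free $Q$-neighbours of $v_1$ and of $v_n$ respectively. These are disjoint subsets of $\{2,\dots,n-1\}$, each of size at least $2h$. Comparing their $h$th smallest elements shows that one of the following cases occurs.

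\smallskip
\noindent\textbf{Case 1.} \emph{Some $h$ elements $i\in I$ all precede some $h$ elements $j\in I'$.}

The corresponding vertices $v_{i-1}$ lie in $A$ and the vertices $v_{j+1}$ lie in $B$. So $v_{i-1}v_{j+1}\in E(Q)$ for some such $i<j$. Take the cycle
\[
v_1\dots v_{i-1}\,v_{j+1}\dots v_n\,v_j\dots v_i\,v_1.
\]

\noindent\textbf{Case 2.} \emph{Some $h$ elements $j\in I'$ all precede some $h$ elements $i\in I$.}

In the same way, $v_{i+1}v_{j+1}\in E(Q)$ for some such $j<i$. Take the cycle
\[
v_1\dots v_j\,v_n\dots v_{i+1}\,v_{j+1}\dots v_i\,v_1.
\]
In both cases we have added three edges of $Q$ to $C-e$ and have only removed edges at free vertices. This proves (i).

For (ii), start with any extension of $J$. Apply (i) to an edge outside $J\cup Q$ for as long as there is one.
\end{proof}

\subsection{The approximate decomposition}
We now extend many small balanced systems simultaneously, within an almost regular bipartite graph.

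\begin{lemma}\label{lem:approx}
Let $0<1/n\ll\eta\ll\rho\ll\gamma\ll1$ and $t\in\mathbb N$. Let $H$ be a bipartite graph with vertex classes $A,B$. Let $J_1,\dots,J_t$ be balanced systems with at most $\eta n$ edges each, which are edge-disjoint from each other and from $H$. Suppose that
\begin{itemize}
\item[{\rm (a)}] $d_H(v)+\sum_{i\le t}d_{J_i}(v)\ge2t+\gamma n$ for all $v\in A\cup B$;
\item[{\rm (b)}] $e(H)\ge\Delta(H)n/2-\eta n^2$;
\item[{\rm (c)}] $e_H(S,S')\ge\rho n^2$ for all $S\subseteq A$ and $S'\subseteq B$ with $|S|,|S'|\ge\gamma n/4$.
\end{itemize}
Then there are edge-disjoint Hamilton cycles $C_1,\dots,C_t$ on $V$ with $J_i\subseteq C_i\subseteq J_i\cup H$ for all $i\le t$.
\end{lemma}

\begin{proof}
We have $t\le n/2$ by (a), and $|Z|\le e(J_1)\le\eta n$. So some $v\in A\cup B$ satisfies $\sum_i d_{J_i}(v)\le2\eta n$, and (a) gives $\Delta(H)\ge2t+\gamma n/2$. Apply Proposition~\ref{prop:sparse} with $p:=\gamma/2$ to obtain $R\subseteq H$, and let $\Delta:=(1-p)\Delta(H)+n^{2/3}$. Then
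\[
\Delta\ge2t,\qquad\Delta(H-R)\le\Delta\qquad\text{and}\qquad e(H-R)\ge\Delta n/2-2\eta n^2,
\]
where the last inequality uses (b). Let $L_1,\dots,L_\ell$ be the path systems obtained by applying Proposition~\ref{prop:forests} to $H-R$, where $\ell=\lfloor\Delta/2+\eta n\rfloor\ge t$. Each has fewer than $n$ edges, so
\[
\sum_{i\le t}(n-e(L_i))\le\sum_{i\le\ell}(n-e(L_i))\le\ell n-e(H-R)+\eta n^2\le4\eta n^2.
\]
For $i\le t$, obtain $L_i'$ from $L_i$ by deleting the at most $4\eta n$ edges which meet a vertex covered by $J_i$. Then $J_i\cup L'_i$ is a balanced system. Let $C_i$ be an extension of it, as given by Proposition~\ref{prop:extension}. Call the edges of $L_i'$ \emph{real} in $C_i$, and the other edges of $C_i-J_i$ \emph{fictive} in $C_i$. Summed over all $i$, the number of fictive edges is at most $4\eta n^2+4\eta nt\le6\eta n^2$.

We now modify the cycles in steps, maintaining the following properties:
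\begin{itemize}
\item $C_i$ is an extension of $J_i$, and each edge of $C_i-J_i$ is either real or fictive in $C_i$;
\item all real edges belong to $H$, and no edge is real in two different cycles.
\end{itemize}
Each step will reduce the number of fictive edges and create at most three real edges. In particular, at most $18\eta n^2$ edges of $R$ ever become real.

Suppose that some $C_i$ still has a fictive edge $e$. Let $Q$ be the spanning subgraph of $H$ formed by the edges which are not currently real in any cycle. There are at most $\sum_j(2-d_{J_j}(v))$ real edges at a vertex $v$, so $\delta(Q)\ge\gamma n$ by (a). For $S,S'$ as in (c), we have
\[
e_Q(S,S')\ge e_R(S,S')-18\eta n^2\ge\gamma\rho n^2/2-n^{5/3}-18\eta n^2>0.
\]
Thus $Q$ is $h$-joined for $h:=\lceil\gamma n/4\rceil$, and $\delta(Q)\ge2h+2e(J_i)$. Replace $C_i$ by the extension given by Lemma~\ref{lem:rotate}(i). Its edges outside $C_i-e$ lie in $Q$, and we declare them to be real. Its other edges keep their status. This completes the step.

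When no fictive edge is left, the cycles are as required.
\end{proof}

\section{Absorbing perfect matchings}\label{sec:absorb}

This section is only needed for Theorem~\ref{thm:dec}.

\subsection{The switching graph}
We first construct a graph $T$ which can close any path system with a prescribed set of ends into a single cycle. Graphs with this property are known: Fink~\cite{Fink} showed that hypercubes have it (see also~\cite{AAA}). Our mechanism for merging cycles, a chain of two-way switches, is essentially that of the Hamilton routers of Bowtell, Montgomery, M\"uyesser and Pokrovskiy (see \cite[Section~4]{Muy}). Switches between factors are also used in~\cite{Kelly}, and redistributing the edges at two vertices with common neighbours is a classical technique for decompositions~\cite{BHM,Hilton}.

The additional feature here concerns the edges of $T$ which are not used by the cycle. They always form short paths with the same vertex sets and the same ends.

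\begin{lemma}\label{lem:switch}
Let $H$ be a bipartite graph with vertex classes of size $m\ge20$ and $\delta(H)\ge25m/26$. Then $H$ has a spanning subgraph $T$ with $\Delta(T)\le13$, and $T$ has a decomposition into a perfect matching $N$ and a set $\cP$ of at most $2m$ paths, such that the following hold.
\begin{itemize}
\item[{\rm (i)}] Each path in $\cP$ has at most six vertices and meets at most $25$ other paths in $\cP$.
\item[{\rm (ii)}] Let $L$ be a path system without trivial paths which is edge-disjoint from $T$ and whose set of ends is precisely $V(H)$. Then $T$ has a decomposition into a perfect matching $N'$ and paths $P'$, one for each $P\in\cP$, such that $L\cup N'$ is a single cycle and each $P'$ has the same vertex set and the same ends as~$P$.
\end{itemize}
\end{lemma}

\begin{proof}
Enumerate one vertex class as $a_1,\dots,a_m$, with indices modulo $m$. Say that a vertex $b$ of the other class suits the index $j$ if $b$ is adjacent to all of $a_{j-6},\dots,a_{j+6}$. Each index is suited by all but at most $13\cdot m/26=m/2$ vertices, and each vertex suits all but at most $m/2$ indices. So by Fact~\ref{fact}(i) we can enumerate the other class as $b_1,\dots,b_m$ in such a way that $a_ib_j\in E(H)$ whenever $i$ and $j$ have cyclic distance at most six.

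For $1\le i\le m-1$, define
\[
\begin{array}{lll}
U_i:=\{a_i,a_{i+1}\},&(x_i,y_i,z_i):=(b_{i+4},b_{i+5},b_{i+6})&\text{if $i$ is odd},\\[2pt]
U_i:=\{b_i,b_{i+1}\},&(x_i,y_i,z_i):=(a_{i+4},a_{i+5},a_{i+6})&\text{if $i$ is even}.
\end{array}
\]
The pairs $U_i$ are disjoint. They contain all vertices except for $b_1$ and one vertex of index $m$. We \emph{redefine} $x_1$ to be $b_1$, and $y_{m-1}$ to be this vertex of index $m$.

Let $T$ be the union of the complete bipartite graphs between $U_i$ and $U_{i+1}$ (for $i\le m-2$) and between $U_i$ and $\{x_i,y_i,z_i\}$ (for $i\le m-1$). The indices of the ends of any edge have cyclic distance at most six, so $T\subseteq H$ and $\Delta(T)\le13$.

These complete bipartite graphs are edge-disjoint. Indeed, the edges between consecutive terms of the sequence $\{x_1\},U_1,\dots,U_{m-1},\{y_{m-1}\}$ are distinct, and their ends have indices differing by at most two. Every other edge leads from a vertex of some $U_i$ to a vertex whose index is three to six steps further on. As $m\ge20$, such an edge determines its end in $U_i$, and hence it determines~$i$.

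A \emph{labelling} names the two vertices of each $U_i$ as $u_i$ and $v_i$, in either order. Every labelling yields a decomposition of $T$ into the perfect matching
\begin{equation}\label{eq:N}
\{x_1u_1,\ v_1u_2,\ v_2u_3,\ \dots,\ v_{m-2}u_{m-1},\ v_{m-1}y_{m-1}\}
\end{equation}
and the paths
\begin{align*}
P_i&:=y_i\,v_i\,v_{i+1}\,u_i\,u_{i+1}\,x_{i+1}&&(1\le i\le m-2),\\
Q_i&:=x_i\,v_i\,z_i\,u_i\,y_i&&(1\le i\le m-1).
\end{align*}
To check this, note that $P_i$ contains the three edges between $U_i$ and $U_{i+1}$ other than $v_iu_{i+1}$. Moreover, $Q_i$ contains all edges between $U_i$ and $\{x_i,y_i,z_i\}$ except for $u_ix_i$ and $v_iy_i$. The edge $u_ix_i$ lies in $P_{i-1}$, or in the matching if $i=1$. The edge $v_iy_i$ lies in $P_i$, or in the matching if $i=m-1$.

Observe that \emph{the vertex sets and the ends of $P_i$ and $Q_i$ do not depend on the labelling}. Let $N$ and $\cP$ be given by an arbitrary labelling. All vertices of $P_i$ and $Q_i$ have indices in $\{i,\dots,i+6\}$, which implies (i).

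Now let $L$ be as in (ii). For every labelling, the union of $L$ and the matching~\eqref{eq:N} is $2$-regular. Choose a labelling for which this union has as few cycles as possible, and let $N'$ be the corresponding matching. Suppose that $u_i$ and $v_i$ lie on different cycles, and let $pu_i$ and $v_iq$ be their edges in $N'$. Exchanging the names of $u_i$ and $v_i$ replaces these two edges by $pv_i$ and $u_iq$. This merges the two cycles, a contradiction.

So $u_i$ and $v_i$ lie on a common cycle for every $i$. By~\eqref{eq:N}, all of $V(H)$ then lies on one cycle. Every cycle of $L\cup N'$ meets $V(H)$, since $L$ is a path system. Thus $L\cup N'$ is a single cycle, and the decomposition given by this labelling satisfies (ii).
\end{proof}

\subsection{Constructing the absorbers}
From now on, let $k:=100$. Let $A^*$ and $B$ be disjoint subsets of $V$ of equal size. An \emph{$(A^*,B)$-absorber} is a graph $\Lambda$ with vertex set $V$ such that
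\begin{itemize}
\item[(Ab1)] the vertices in $A^*\cup B$ have degree $2k+1$ and all others have degree $2k+2$;
\item[(Ab2)] $\Lambda\cup M$ has a Hamilton decomposition for every perfect matching $M$ between $A^*$ and $B$ which is edge-disjoint from $\Lambda$.
\end{itemize}
Our absorbers will consist of the matching $N$ from Lemma~\ref{lem:switch}, $k$ Hamilton cycles which contain the paths in $\cP$, and a small path system $J_0$ which deals with the exceptional vertices and the imbalance. We have to ensure that $J_0\cup M$ never contains a cycle. This is the purpose of the set $X$ in the following proof.

\begin{lemma}\label{lem:absorbers}
Let $0<1/n\ll\eta\ll\gamma\ll\zeta\ll1$. Suppose that $G$ is a $D$-regular graph on $n$ vertices with an $(\eta,\zeta)$-partition $(A,B,V_0)$, and that $R\subseteq G[A,B]$ satisfies $\Delta(R)\le\gamma n$. Then there is a set $A^*\subseteq A\cup V_0$ of size $|B|$ such that $G-R$ contains $s:=\lceil2\gamma n\rceil$ edge-disjoint $(A^*,B)$-absorbers with vertex set $V(G)$.
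\end{lemma}

\begin{proof}
\textbf{Step 1: Choosing $A^*$.}
Let $d:=|A|-|B|$. Partition $V_0$ into sets $Y$ and $W$ with $|Y|=\min\{d,|V_0|\}$, and let $q:=d-|Y|$. Let $X$ consist of $d+|W|$ vertices of $A$ whose degrees in $G[A]$ are smallest. Then $|X|\le2\eta n$ by (P1), and
\[
A^*:=(A\setminus X)\cup W
\]
has size $|B|$.

We claim that $e_G(A)\ge qD/2$. This is trivial if $q=0$. Otherwise $q=|A|-|B\cup V_0|$, and the claim follows from $D|A|\le2e_G(A)+D|B\cup V_0|$. At most $2e_G(A)|X|/|A|\le e_G(A)/2$ edges of $G[A]$ meet $X$. Since $D\ge2n/5$ by (P1) and (P3), we obtain $e_G(A\setminus X)\ge qn/10$.

We find the absorbers one by one, each with exactly $(k+1)q$ edges inside $A$. Suppose that fewer than $s$ have been found, and let $G'$ be obtained from $G-R$ by removing their edges. As $\gamma\ll\zeta$, we have
\begin{equation}\label{eq:G'}
\Delta(G-G')\le\zeta n/4\qquad\text{and}\qquad e_{G'}(A\setminus X)\ge qn/20.
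\end{equation}
We construct the next absorber in $G'$.

\smallskip
\noindent\textbf{Step 2: Covering the exceptional vertices.}
By (P3) we have $\Delta(G[A])\le2\zeta n$. So by~\eqref{eq:G'}, a maximal matching in $G'[A\setminus X]$ has at least $q/(80\zeta)\ge(k+1)q$ edges. Distribute $(k+1)q$ of them equally among graphs $J_0,\dots,J_k$ on $V(G)$. Then add the following edges of $G'$:
\begin{itemize}
\item to every $J_i$, two edges from each vertex of $Y$ to $A\setminus X$ and one edge from each vertex of $W$ to $A\setminus X$;
\item to every $J_i$ with $i\ge1$, one edge from each vertex of $W$ to $B$;
\item to $J_0$, one edge from each vertex of $X$ to $B$.
\end{itemize}
We choose these edges greedily, so that every vertex of $A\cup B$ lies on at most one edge of $J_0\cup\dots\cup J_k$. This is possible since at most $4(k+2)\eta n$ vertices of $A\cup B$ are involved (including $X$), while (P3), (P4) and~\eqref{eq:G'} provide at least $\zeta n/4$ neighbours in $A$ or $B$, as appropriate, for each choice.

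Each $J_i$ is a path system which covers exactly $2q+2|Y|+|W|=2d+|W|$ vertices of $A\setminus X$. For $i\ge1$, it covers no vertex of $X$ and $|W|$ vertices of $B$. Hence $J_1,\dots,J_k$ are balanced systems for $(A,B,V_0)$. Each of them has $q+2|V_0|\le4\eta n$ edges, none of which is an $AB$-edge.

\smallskip
\noindent\textbf{Step 3: Embedding the switching graph.}
Let $A_1$ consist of $X$ together with all vertices of $A$ not covered by $J_0$. Let $B_1$ consist of all vertices of $B$ not covered by $J_0$. Then
\[
|A_1|=|A|-2d-|W|=|B|-|X|=|B_1|=:m,
\]
and $n/3\le m\le n/2$. By (P3) and~\eqref{eq:G'}, we can apply Lemma~\ref{lem:switch} to $G'[A_1,B_1]$ to obtain $T$, $N$ and $\cP$. Note that $T$ is edge-disjoint from $J_0,\dots,J_k$.

Add the paths of $\cP$ to $J_1,\dots,J_k$ one at a time. Each path is added to some $J_i$ which currently covers none of its vertices and has so far received fewer than $n/30$ paths. The edges chosen in Step~2 exclude at most $6$ indices $i$, and the paths added earlier exclude at most $25$. As $|\cP|\le n$, the bound on the number of paths excludes at most $30$. So a suitable index always exists. We obtain balanced systems $J'_1,\dots,J'_k$ with at most $5(n/30+1)+4\eta n\le n/5$ edges each.

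For $i=1,\dots,k$ in turn, we extend $J_i'$ into a Hamilton cycle $C_i$. Let
\[
Q:=G'[A,B]-(J_0\cup T\cup C_1\cup\dots\cup C_{i-1}).
\]
In $Q$, each vertex has at most $4\zeta n$ non-neighbours in the opposite class. Thus $Q$ is $h$-joined for $h:=\lceil5\zeta n\rceil$, and $\delta(Q)\ge(1/2-5\zeta)n\ge2h+2e(J_i')$. So Lemma~\ref{lem:rotate}(ii) gives an extension $C_i\subseteq J_i'\cup Q$ of $J_i'$. The graphs $J_0,N,C_1,\dots,C_k$ are edge-disjoint. Let $\Lambda$ be their union. It has $(k+1)q$ edges inside $A$.

\smallskip
\noindent\textbf{Step 4: Verifying the absorbing property.}
In $J_0\cup N$, the vertices of $X\cup Y$ have degree two and all others have degree one. Since $X\cup Y$ is the complement of $A^*\cup B$, this proves (Ab1).

Let $M$ be as in (Ab2) and let $L:=J_0\cup M$. In $L$, the vertices of $A_1\cup B_1$ have degree one and all others have degree two. Every vertex of $B\setminus B_1$ has a neighbour in $X\subseteq A_1$. So no cycle of $L$ meets $B$, and hence no cycle of $L$ uses an edge of $M$. As $J_0$ contains no cycle, $L$ is a spanning path system without trivial paths whose set of ends is $A_1\cup B_1$. It is edge-disjoint from $T$, because $T\subseteq\Lambda-J_0$.

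Apply Lemma~\ref{lem:switch}(ii) to $L$. Then $L\cup N'$ is a Hamilton cycle. For each $i$, replace every path $P\in\cP$ assigned to $C_i$ by $P'$. These paths $P$ are vertex-disjoint, and $P'$ has the same vertex set and the same ends as $P$. So the result is again a Hamilton cycle $C'_i$. We have only redistributed the edges of $T$, so $L\cup N',C'_1,\dots,C'_k$ form a Hamilton decomposition of $\Lambda\cup M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pack}}\label{sec:pack}

The packing result follows directly from Sections~\ref{sec:systems} and~\ref{sec:extend}. The balanced systems are taken from $G$, and the edges which complete them are taken from $F$.

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
\textbf{Step 1: Choosing the constants and the partition.}
We may assume that $\alpha$ is small. Choose constants such that
\[
0<1/n_0\ll\eps_{\rm ex}\ll\eta\ll\rho\ll\zeta\ll\alpha.
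\]
Let $t:=D/2\ge n/200$. By Lemma~\ref{lem:partition}, there is an $(\eta,\zeta)$-partition $(A,B,V_0)$ for~$F$.

\smallskip
\noindent\textbf{Step 2: Finding the balanced systems.}
We apply Lemma~\ref{lem:systems} to $\Gamma:=G-G[A,B]$, with $Z:=V_0$. Conditions (a) and (b) follow from (P1), (P3) and the regularity of $G$. Both sums in (c) equal $e_G(A,B)$. Since $e(\Gamma)\le\eta n^2$ by (P2), we obtain edge-disjoint balanced systems $J_1,\dots,J_t\subseteq\Gamma$ with at most $\sqrt\eta n$ edges each.

\smallskip
\noindent\textbf{Step 3: Finding the Hamilton cycles.}
Let $H:=F[A,B]$. We apply Lemma~\ref{lem:approx} with $\sqrt\eta$ and $\zeta$ in place of $\eta$ and $\gamma$. Condition (a) holds since $\delta(H)\ge(1/2-3\zeta)n\ge2t+\zeta n$. Condition (b) follows from (P2) and $\Delta(H)\le|A|\le(1/2+\eta)n$. Condition (c) follows from~\eqref{eq:dense}. So we obtain $t=D/2$ edge-disjoint Hamilton cycles in~$F$.
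\end{proof}

\section{Proof of Theorem~\ref{thm:dec}}\label{sec:dec}

We now combine the argument of Section~\ref{sec:pack} with Lemma~\ref{lem:absorbers}.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
\textbf{Step 1: Choosing the constants and the partition.}
Choose constants such that
\[
0<1/n_0\ll\eps_{\rm ex}\ll\eta\ll\rho\ll\gamma\ll\zeta\ll1.
\]
Let $s:=\lceil2\gamma n\rceil$ and $t:=D/2-(k+1)s$, so that $t\ge n/5$. By Lemma~\ref{lem:partition}, there is an $(\eta,\zeta)$-partition $(A,B,V_0)$ for $G$. Apply Proposition~\ref{prop:sparse} to $G[A,B]$ with $p:=\gamma$. By~\eqref{eq:dense}, the resulting graph $R$ satisfies $\Delta(R)\le\gamma n$ and
\begin{equation}\label{eq:R}
e_R(S,S')\ge\rho n^2\qquad\text{for all }S\subseteq A,\ S'\subseteq B\text{ with }|S|,|S'|\ge\gamma n/4.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Removing the absorbers.}
Lemma~\ref{lem:absorbers} gives a set $A^*$ and edge-disjoint $(A^*,B)$-absorbers $\Lambda_1,\dots,\Lambda_s$ in $G-R$. Let $G_1:=G-(\Lambda_1\cup\dots\cup\Lambda_s)$. By (Ab1),
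\begin{equation}\label{eq:G1}
d_{G_1}(v)=\begin{cases}2t+s&\text{if }v\in A^*\cup B,\\2t&\text{otherwise.}\end{cases}
\end{equation}

\smallskip
\noindent\textbf{Step 3: Finding the balanced systems.}
Let $A':=A^*\cap A$, $W:=A^*\cap V_0$ and $Z:=V(G)\setminus(A'\cup B)$. By (P1), we have $|A'|=|B|-|W|\ge(1/2-3\eta)n$ and $|Z|\le4\eta n$. By (P4), we can choose $s$ edges of $G_1$ from each vertex of $W$ to $B$. Let $H_0$ be the graph on $V(G)$ formed by these edges; it is saved for Step~5. Define
\[
G_2:=G_1-H_0,\qquad H:=G_2[A',B]\qquad\text{and}\qquad\Gamma:=G_2-H.
\]
By~\eqref{eq:G1}, the degree of a vertex $v$ in $G_2$ is $2t$ if $v\in Z$, it is $2t+s$ if $v\in A'$, and it is $2t+s-d_{H_0}(v)$ if $v\in B$.

We apply Lemma~\ref{lem:systems} to $\Gamma$ and $(A',B,Z)$. Condition (a) is now clear. Condition (b) holds since $d_\Gamma(v)\le2\zeta n+|Z|$ for all $v\in A'\cup B$, by (P3). For (c), note that
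\[
\sum_{v\in A'}(2t-d_\Gamma(v))=e(H)-s|A'|=e(H)-s|B|+s|W|=\sum_{v\in B}(2t-d_\Gamma(v)).
\]
Moreover, $e(\Gamma)\le\eta n^2+|Z|n\le5\eta n^2$ by (P2). So $\Gamma$ has a decomposition into balanced systems $J_1,\dots,J_t$ for $(A',B,Z)$ with at most $\sqrt\eta n$ edges each.

\smallskip
\noindent\textbf{Step 4: The approximate decomposition.}
We apply Lemma~\ref{lem:approx} to $H$ and $J_1,\dots,J_t$, with $A'$ and $\sqrt\eta$ in place of $A$ and $\eta$. For every $v\in A'\cup B$,
\[
d_H(v)+\sum_{i\le t}d_{J_i}(v)=d_{G_2}(v)\ge2t+s-|W|\ge2t+\gamma n,
\]
which gives (a). Condition (b) holds since $\Delta(H)\le2t+s\le n$ and
\[
e(H)\ge(2t+s)|A'|-2e(\Gamma)\ge(2t+s)n/2-13\eta n^2.
\]
Condition (c) follows from~\eqref{eq:R}, as $R[A',B]\subseteq H$. We obtain edge-disjoint Hamilton cycles $C_1,\dots,C_t$ in $G_2$ which together contain all edges of $\Gamma$.

\smallskip
\noindent\textbf{Step 5: Absorbing the leftover.}
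Every edge of $G_1-(C_1\cup\dots\cup C_t)$ lies in $H\cup H_0$, and so joins $A^*$ to $B$. By~\eqref{eq:G1}, these edges form an $s$-regular bipartite graph with vertex classes $A^*$ and $B$. By Fact~\ref{fact}(ii), this graph has a decomposition into perfect matchings $M_1,\dots,M_s$. By (Ab2), each $\Lambda_j\cup M_j$ has a Hamilton decomposition. Together with $C_1,\dots,C_t$, these decompositions form a Hamilton decomposition of $G$.
\end{proof}

\end{document}
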